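\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\jet}[1]{\langle #1\rangle}
\newcommand{\row}[2]{\begin{bmatrix}#1&#2\end{bmatrix}}

\begin{document}

\title[Higher order boundary interpolation]{A short proof of the
Bolotnikov--Kheifets theorem on higher order boundary interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolotnikov and Kheifets parametrized the Schur functions with prescribed
higher order angular derivatives at finitely many points of the unit circle.
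We derive their theorem, in full generality, from a generating function for
the Pick matrix. The proof uses neither de Branges--Rovnyak spaces, nor
unitary colligations, nor the higher order Carath\'eodory--Julia theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the Schur class, which consists of the functions $w$ analytic in
the unit disk $\D$ with $|w|\le1$. For $w\in\cS$ put
\[
K_w(z,\zeta)=\frac{1-w(z)\overline{w(\zeta)}}{1-z\bar\zeta},\qquad
d_{w,n}(z)=\frac1{(n!)^2}\,
\frac{\partial^{2n}}{\partial z^n\partial\bar z^n}\,K_w(z,z).
\]
At a point $t$ of the unit circle $\T$ we write
\[
w_j(t)=\lim_{z\to t}\frac{w^{(j)}(z)}{j!},\qquad
d_{w,n}(t)=\lim_{z\to t}d_{w,n}(z),
\]
and a condition imposed on such a limit includes its existence. For functions
defined only in $\D$, boundary limits and the symbols $O$, $o$ are
nontangential, whereas $\liminf$ is unrestricted.

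The interpolation data are distinct points $t_1,\dots,t_k\in\T$, integers
$n_1,\dots,n_k\ge0$ and complex numbers $c_{i,j}$ $(0\le j\le 2n_i+1)$.

\begin{Pb}\label{P:eq}
Describe the functions $w\in\cS$ for which, for $i=1,\dots,k$,
\[
\liminf_{z\to t_i}d_{w,n_i}(z)<\infty\quad\text{and}\quad
w_j(t_i)=c_{i,j}\quad(j=0,\dots,2n_i+1).
\]
\end{Pb}

The \emph{Pick matrix} of the data is
\begin{equation}\label{pick}
P=[P_{ij}]_{i,j=1}^k,\qquad
P_{ij}=H_{ij}\Psi_jW_j^*\in\C^{(n_i+1)\times(n_j+1)}.
\end{equation}
Here rows and columns of the blocks are numbered from $0$, the matrices
$\Psi_j$ and $W_j^*$ are upper triangular with
\[
[\Psi_j]_{m,\ell}=(-1)^\ell\binom{\ell}{m}t_j^{\ell+m+1},\qquad
[W_j^*]_{m,\ell}=\bar c_{j,\ell-m}\qquad(0\le m\le\ell\le n_j),
\]
$H_{ii}$ is the Hankel matrix $[c_{i,r+m+1}]_{r,m=0}^{n_i}$, and for $i\ne j$
\begin{equation}\label{H}
[H_{ij}]_{r,m}=
\sum_{\ell=0}^r\frac{(-1)^{r-\ell}\binom{r+m-\ell}{m}c_{i,\ell}}
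{(t_i-t_j)^{r+m-\ell+1}}
-\sum_{\ell=0}^m\frac{(-1)^{r}\binom{r+m-\ell}{r}c_{j,\ell}}
{(t_i-t_j)^{r+m-\ell+1}}.
\end{equation}
The last diagonal entry of $P_{ii}$ is denoted by $\gamma_i$.
Problem~\ref{P:eq} has the following relaxed version.

\begin{Pb}\label{P:rel}
Describe the functions $w\in\cS$ for which, for $i=1,\dots,k$,
\begin{gather}
d_{w,n_i}(t_i)\le\gamma_i,\label{c1}\\
w_j(t_i)=c_{i,j}\quad(j=0,\dots,2n_i),\label{c2}\\
\delta_{w,i}:=(-1)^{n_i}t_i^{2n_i+1}
\bigl(c_{i,2n_i+1}-w_{2n_i+1}(t_i)\bigr)\bar c_{i,0}\ge0.\label{c3}
\end{gather}
\end{Pb}

Our aim is a short proof of the main result of Bolotnikov and Kheifets
\cite[Theorem 1.6]{BK}.

\begin{thm}\label{T:main}
Suppose that $P>0$ and that all the numbers $c_{i,0}$ are unimodular. There is
a rational inner matrix function
$\bS=\left[\begin{smallmatrix}s_0&s_2\\ s_1&s\end{smallmatrix}\right]$ with
the following properties.
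\begin{enumerate}
\item The formula
\begin{equation}\label{lft}
w=s_0+\frac{s_1s_2\,\cE}{1-s\,\cE}
\end{equation}
is a bijection between the functions $\cE\in\cS$ and the solutions $w$ of
Problem~\ref{P:rel}. In particular, the solution set is infinite.
\item The function \eqref{lft} solves Problem~\ref{P:eq} if and only if, for
each $i$, either
\[
\liminf_{z\to t_i}\frac{1-|\cE(z)|^2}{1-|z|^2}=\infty
\]
or $\cE$ does not have the nontangential limit $\overline{s(t_i)}$ at $t_i$.
\end{enumerate}
\end{thm}

The proof in \cite{BK} starts from the higher order Carath\'eodory--Julia
theorem and the boundary reproducing kernels of \cite{BK1}. It then identifies
Problem~\ref{P:rel} with an Abstract Interpolation Problem \cite{KKY}, and
finds the behavior of $\bS$ at the nodes from the functional model of a
unitary colligation. Related relaxed problems had been treated in
\cite{Kov,BD}, rational solutions in \cite{BGR}, and the case
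$n_1=\dots=n_k=0$ in \cite{S2}. Elementary treatments by Julia--Nevanlinna
reduction were given later for that case \cite{AY} and for a single node
\cite{ALY1,ALY2}. Solvability for more general data is studied in
\cite{B2,BES}.

Here we write $P$ as the matrix of Taylor coefficients of one explicit kernel
$L$. Multiplying $L$ by $1-z\bar\zeta$ gives both the Stein identity and the
interpolation properties of $\bS$. Cauchy's inequality, applied to $K_w-L$,
takes the place of \cite{BK1}. Finally, $\delta_{w,i}$ turns out to be a
positive multiple of a point mass of a Herglotz measure, so that a single
limit settles both the inequality \eqref{c3} and the case of equality. There
is no induction on the nodes or on their multiplicities, and the only outside
results used are the classical ones recalled in Section~2.

Several ingredients come from earlier work, although all of them are proved
below. The function $\Theta$, the identity \eqref{J} and the Schur complement
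step in Section~5 belong to Potapov's method; see \cite{Kov,BGR,BD}. The
factorization in \eqref{pick} goes back to Kovalishina \cite{Kov}, who assumed
that $w(z)\overline{w(1/\bar z)}\equiv1$ near the node (see \cite{B1}). The
relation between Hermitian $P$, this symmetry up to a finite order, and the
finiteness of $d_{w,n}(t)$ was established in \cite{BK2}; expansions of $K_w$
at a boundary point also appear in \cite{ADLW}. Generating a Hankel matrix by
a divided difference is a classical device, used for instance in \cite{ALY1}.
The link between angular derivatives and point masses is classical as well
\cite{S1}. Lemma~\ref{L:S} and formula \eqref{gap} are counterparts of results
in \cite[Sections 6 and 7]{BK}, and \eqref{phase} is deduced from unitarity as
it is there.

Section~2 fixes notation. The kernel $L$ is studied in Section~3, and $\bS$ is
constructed in Section~4. The two statements of Theorem~\ref{T:main} are
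proved in Sections~5 and~6.

\section{Preliminaries}

Let $\bz=(z_1,\dots,z_k)$. For a function $f$ analytic near these points,
$\jet f_\bz$ is the column with the entries $f^{(r)}(z_i)/r!$
$(0\le r\le n_i,\ 1\le i\le k)$. If $f$ is a row of functions, this is applied
to each entry and gives a matrix. For a kernel $K(z,\zeta)$ analytic in $z$
and $\bar\zeta$, let $\jet K_\bz$ be the block matrix whose $(i,j)$ block
consists of the Taylor coefficients of
$(z-z_i)^r(\bar\zeta-\bar z_j)^m$ in $K$ $(r\le n_i,\ m\le n_j)$. We drop the
subscript when $\bz$ equals $\bt=(t_1,\dots,t_k)$.

Let $T$ be the block diagonal matrix whose $i$-th block is the upper
triangular Jordan block of size $n_i+1$ with eigenvalue $\bar t_i$. Fix a
polynomial $c$ with $c^{(j)}(t_i)/j!=c_{i,j}$ for all $i$ and all
$j\le 2n_i+1$, and put $E=\jet1^*$, $M=\jet c^*$. Note that
\begin{equation}\label{shift}
\jet{zf}=T^*\jet f .
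\end{equation}

We use four standard facts, in which $t\in\T$.

\smallskip
(A) If $w\in\cS$, the kernel $K_w$ is positive. Hence $\jet{K_w}_\bz\ge0$ for
any finite set of points of $\D$ and any multiplicities.

\smallskip
(B) Let $g$ be analytic in $\D$. Then $g(z)=o(|z-t|^p)$ if and only if
$g^{(j)}(z)\to0$ as $z\to t$ for $j=0,\dots,p$. Indeed, ``if'' follows by
integrating along segments, and ``only if'' by Cauchy's inequality on
\begin{equation}\label{disk}
B(z)=\{\zeta:\ |\zeta-z|\le\rho\},\qquad \rho=\tfrac12(1-|z|).
\end{equation}
As $z\to t$ nontangentially, these disks stay in a fixed Stolz angle and
within distance $O(\rho)$ of $t$.

\smallskip
(C) Let $\varphi:\D\to\D$ be analytic. By Herglotz's theorem there is a finite
measure $\nu_\varphi\ge0$ on $\T$ such that $(1+\varphi)/(1-\varphi)$ differs
by a constant from $\int_\T\frac{\xi+z}{\xi-z}\,d\nu_\varphi(\xi)$. By
dominated convergence,
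\begin{equation}\label{mass}
\lim_{z\to t}\frac{(1-z\bar t)\,\varphi(z)}{1-\varphi(z)}
=\lim_{z\to t}\frac{1-z\bar t}{1-\varphi(z)}=\nu_\varphi(\{t\}).
\end{equation}

(D) Let $\cE\in\cS$ and $|b|=1$. Then $\cE(z)-b=O(|z-t|)$ if and only if
\[
\liminf_{z\to t}\frac{1-|\cE(z)|^2}{1-|z|^2}<\infty\quad\text{and}\quad
\lim_{z\to t}\cE(z)=b.
\]
The ``only if'' part is seen along the radius. The converse is contained in
the classical Carath\'eodory--Julia theorem \cite[Chapter VI]{S1}.

\section{The Pick matrix and its generating kernel}

Put $h(z)=c(z)\overline{c(1/\bar z)}$ and
\begin{equation}\label{L}
L(z,\zeta)=\frac{c(1/\bar\zeta)-c(z)}{1-z\bar\zeta}\,\overline{c(\zeta)}
=\frac{\overline{h(\zeta)}-c(z)\overline{c(\zeta)}}{1-z\bar\zeta}.
\end{equation}
By the first expression, $L$ is a polynomial in $z$, $\bar\zeta$ and
$1/\bar\zeta$.

\begin{lem}\label{L:gen}
Let $P=P^*$ and $|c_{i,0}|=1$ for all $i$. Then $\jet L=P$ and
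\begin{equation}\label{sym}
h(z)=1+O\bigl((z-t_i)^{2n_i+2}\bigr)\qquad(i=1,\dots,k).
\end{equation}
The row $F(z)=(E-c(z)M)(I-zT)^{-1}$ is a polynomial, and
\begin{equation}\label{stein}
\jet F=P,\qquad P-T^*PT=E^*E-M^*M.
\end{equation}
\end{lem}

\begin{proof}
For a Laurent polynomial $f$ let
\[
D_f(z,\zeta)=\frac{f(1/\bar\zeta)-f(z)}{1-z\bar\zeta}
=x\,\frac{f(z)-f(x)}{z-x},\qquad x=1/\bar\zeta,
\]
and let $H^f_{ij}$ be the matrix of the coefficients of $(z-t_i)^r(x-t_j)^m$
in $\frac{f(z)-f(x)}{z-x}$ $(r\le n_i,\ m\le n_j)$. Then $H^f_{ii}$ is the
Hankel matrix $[f_{r+m+1}(t_i)]$. For $i\neq j$ the corresponding coefficient
of $1/(z-x)$ is $(-1)^r\binom{r+m}{r}(t_i-t_j)^{-r-m-1}$, and multiplication
by $c(z)-c(x)$ gives \eqref{H}. Thus $H^c_{ij}=H_{ij}$ for all $i,j$. With
$y=\bar\zeta-\bar t_j$ we have $x=t_j/(1+t_jy)$ and
\[
x(x-t_j)^m=\frac{(-1)^mt_j^{2m+1}y^m}{(1+t_jy)^{m+1}}
=\sum_{\ell\ge m}(-1)^\ell\binom{\ell}{m}t_j^{\ell+m+1}y^\ell .
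\]
So the blocks of $\jet{D_f}$ are $H^f_{ij}\Psi_j$. The factor
$\overline{c(\zeta)}$ multiplies them by $W_j^*$ on the right, whence
$\jet L=P$.

Since $\overline{h(\zeta)}=h(1/\bar\zeta)$, we have
$L(z,\zeta)-\overline{L(\zeta,z)}=D_h(z,\zeta)$. Therefore
$H^h_{ii}\Psi_i=P_{ii}-P_{ii}^*=0$. As $\Psi_i$ is invertible, $h_j(t_i)=0$
for $1\le j\le2n_i+1$. Also $h(t_i)=|c_{i,0}|^2=1$, and \eqref{sym} follows.

Let $\widetilde F(z)=\jet{\overline{L(z,\cdot)}}^*$ be the row of Taylor
coefficients of $L$ in the second variable. It is a polynomial in $z$, and
$\jet{\widetilde F}=\jet L=P$. Multiply \eqref{L} by $1-z\bar\zeta$ and take
coefficients in the second variable. By \eqref{shift} and \eqref{sym},
\[
\widetilde F(z)(I-zT)=E-c(z)M.
\]
Hence $\widetilde F=F$. Applying $\jet{\,\cdot\,}$ to the last equality gives
the Stein identity in \eqref{stein}.
\end{proof}

The numbers $d_{w,n_i}(z_i)$ are the last diagonal entries of the diagonal
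blocks of $\jet{K_w}_\bz$. We call these $k$ entries the \emph{corners}.

\begin{lem}\label{L:lim}
Let $P=P^*$, let $|c_{i,0}|=1$, and let $w\in\cS$ satisfy \eqref{c2}, for
all~$i$.
\begin{enumerate}
\item As $\bz\to\bt$ nontangentially, each entry of $\jet{K_w}_\bz$ other than
a corner tends to the corresponding entry of $P$.
\item If, moreover, the limits $w_{2n_i+1}(t_i)$ exist and the numbers
$\delta_{w,i}$ are real, then $d_{w,n_i}(t_i)=\gamma_i-\delta_{w,i}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\jet L_\bz\to P$ and
\[
K_w-L=\frac{R}{1-z\bar\zeta},\qquad
R=1-\overline{h(\zeta)}+c(z)\overline{c(\zeta)}-w(z)\overline{w(\zeta)}.
\]
By \eqref{c2} and \eqref{sym}, $\jet R_\bz\to0$. For $i\ne j$ the denominator
does not vanish at $(t_i,t_j)$, so the off-diagonal blocks of
$\jet{K_w-L}_\bz$ tend to zero.

Put $p=2n_i$. By (B), $w-c=o(|z-t_i|^p)$. Hence, uniformly for $z,\zeta$ in
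the disk $B(z_i)$ of \eqref{disk}, we have $R=o(\rho^p)$ and
$|1-z\bar\zeta|\ge\rho$. By Cauchy's inequality in both variables, the $(r,m)$
entry of the $i$-th diagonal block of $\jet{K_w-L}_\bz$ is
$o(\rho^{\,p-1-r-m})$. It tends to zero when $r+m<p$, which proves (1).

For (2), replace each $c_{i,2n_i+1}$ in the data by $w_{2n_i+1}(t_i)$. This
number occurs in \eqref{pick} only as the last entry of $H_{ii}$. The matrix
$\Psi_iW_i^*$ is upper triangular with last entry
$(-1)^{n_i}t_i^{2n_i+1}\bar c_{i,0}$, so the only change in $P$ is that each
$\gamma_i$ becomes $\gamma_i-\delta_{w,i}$. The new Pick matrix is thus
Hermitian. For the new data the estimate above holds with $p=2n_i+1$, and it
now covers the corners.
\end{proof}

\section{The coefficient matrix}

From now on the hypotheses of Theorem~\ref{T:main} are assumed. Choose
$\mu\in\T$ different from the nodes and put
\begin{gather*}
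J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
G(z)=\begin{bmatrix}E\\M\end{bmatrix}(I-zT)^{-1},\\
\Theta(z)=\begin{bmatrix}\theta_{11}(z)&\theta_{12}(z)\\
\theta_{21}(z)&\theta_{22}(z)\end{bmatrix}
=I-(1-z\bar\mu)\,G(z)P^{-1}G(\mu)^*J .
\end{gather*}
The function $\Theta$ is rational and bounded at infinity. Its only possible
poles are the points $t_i$, with orders at most $n_i+1$.

\begin{lem}\label{L:Theta}
We have $\det\Theta\equiv1$ and
\begin{gather}
J-\Theta(z)J\Theta(z)^*=(1-|z|^2)\,G(z)P^{-1}G(z)^*,\label{J}\\
\row{1}{-c(z)}\Theta(z)=O\bigl((z-t_i)^{n_i+1}\bigr)\qquad(i=1,\dots,k).
\label{key}
\end{gather}
\end{lem}

\begin{proof}
Write $\lambda=1-z\bar\mu$ and $X=(I-\mu T)^{-1}$. From $\mu TX=X-I$ and the
Stein identity we get
\[
G(\mu)=G(z)Y,\quad Y:=\lambda X+(1-\lambda)I,\qquad
G(\mu)^*JG(\mu)=X^*P+PX-P.
\]
So the left side of \eqref{J} equals
\[
G(z)\bigl\{\lambda P^{-1}Y^*+\bar\lambda YP^{-1}
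-|\lambda|^2(P^{-1}X^*+XP^{-1}-P^{-1})\bigr\}G(z)^*.
\]
The expression in braces is
$(\lambda+\bar\lambda-|\lambda|^2)P^{-1}=(1-|z|^2)P^{-1}$.

Since $\row{1}{-c}G=F$, the left side of \eqref{key} is a polynomial. By
\eqref{shift} and \eqref{stein}, applying $\jet{\,\cdot\,}$ to it gives
\[
\row{E^*}{-M^*}-(I-\bar\mu T^*)P\cdot P^{-1}(I-\bar\mu T^*)^{-1}
\row{E^*}{-M^*}=0.
\]
This proves \eqref{key}. It follows that
\begin{equation}\label{det}
\det\Theta=(\theta_{11}-c\,\theta_{21})\theta_{22}
-(\theta_{12}-c\,\theta_{22})\theta_{21}
\end{equation}
has no poles on the Riemann sphere. Hence it equals $\det\Theta(\mu)=1$.
\end{proof}

The $(2,2)$ entry of \eqref{J} shows that
$|\theta_{22}|^2\ge1+|\theta_{21}|^2$ in $\D$. Therefore
\begin{equation}\label{S}
\bS=\begin{bmatrix}s_0&s_2\\ s_1&s\end{bmatrix}
:=\frac1{\theta_{22}}\begin{bmatrix}\theta_{12}&1\\1&-\theta_{21}\end{bmatrix}
\end{equation}
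is analytic in $\D$, and $|s|<1$ there.

\begin{lem}\label{L:S}
The function $\bS$ is rational and inner. For each $i$ we have $|s(t_i)|=1$,
\begin{equation}\label{orders}
s_0(z)-c(z)=O\bigl((z-t_i)^{2n_i+2}\bigr),\qquad
s_1(z)=s_2(z)\sim a_i(z-t_i)^{n_i+1}
\end{equation}
as $z\to t_i$, with some $a_i\neq0$, and
\begin{equation}\label{phase}
(-1)^{n_i}t_i^{2n_i+2}\,\bar c_{i,0}\,\overline{s(t_i)}\,a_i=\bar a_i.
\end{equation}
\end{lem}

\begin{proof}
Let $V=\left[\begin{smallmatrix}1&-s_0\\0&-s_1\end{smallmatrix}\right]$. Since
$\det\Theta=1$, we have
$V\Theta=\left[\begin{smallmatrix}s_2&0\\ s&-1\end{smallmatrix}\right]$, and
therefore $V(J-\Theta J\Theta^*)V^*=I-\bS\bS^*$. By \eqref{J}, the rational
function $\bS$ is contractive in $\D$ and unitary on $\T$.

By \eqref{key}, \eqref{det} and $|\theta_{21}|\le|\theta_{22}|$, we have
$1\le C|z-t_i|^{n_i+1}|\theta_{22}(z)|$ for $z\in\D$ near $t_i$. So
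$\theta_{22}$ has a pole of order exactly $n_i+1$ at $t_i$. This gives the
second relation in \eqref{orders}. It also gives the first, by \eqref{key},
because $s_0-c=(\theta_{12}-c\,\theta_{22})/\theta_{22}$.

As $\bS(t_i)$ is unitary and $s_1(t_i)=0$, we have $|s(t_i)|=1$. On $\T$ we
have $s_0\bar s_1+s_2\bar s=0$ and $\bar z-\bar t_i=-\bar z\bar t_i(z-t_i)$.
Divide the first equality by $(z-t_i)^{n_i+1}$ and let $z\to t_i$ along $\T$.
The result is
$c_{i,0}\bar a_i(-\bar t_i^{\,2})^{n_i+1}+a_i\overline{s(t_i)}=0$, which is
\eqref{phase}.
\end{proof}

\section{Parametrization of the solutions of Problem \ref{P:rel}}

The next theorem contains statement (1) of Theorem~\ref{T:main}. It also shows
that either one of the conditions \eqref{c1}, \eqref{c3} may be omitted.

\begin{thm}\label{T:par}
Let $\bS$ be given by \eqref{S}. For a function $w$ analytic in $\D$, these
three conditions are equivalent:
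\begin{enumerate}
\item[(a)] $w\in\cS$, and \eqref{c1}, \eqref{c2} hold for all $i$;
\item[(b)] $w$ has the form \eqref{lft} with $\cE\in\cS$;
\item[(c)] $w\in\cS$, and \eqref{c2}, \eqref{c3} hold for all $i$.
\end{enumerate}
In this case $\cE$ is determined by $w$, and
\begin{equation}\label{gap}
\gamma_i-d_{w,n_i}(t_i)=\delta_{w,i}=|a_i|^2\,\nu_{s\cE}(\{t_i\})
\qquad(i=1,\dots,k).
\end{equation}
\end{thm}

\begin{proof}
Put $\row{u}{-v}=\row{1}{-w}\Theta$ and $F_w=\row{1}{-w}G$. By \eqref{J},
\begin{equation}\label{uv}
1-|w|^2=|u|^2-|v|^2+(1-|z|^2)F_wP^{-1}F_w^*.
\end{equation}
For $\cE\in\cS$, the equality $v=u\cE$ says that
$w=(\theta_{11}\cE+\theta_{12})/(\theta_{21}\cE+\theta_{22})$. This is
\eqref{lft}, because $\det\Theta=1$. For the same reason $u$ and $v$ have no
common zero in $\D$, so $w$ determines $\cE$.

\smallskip
(a)$\Rightarrow$(b). By Lemma~\ref{L:lim}(1) and \eqref{c1}, the matrix
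$\jet{K_w}_\bz$ tends to a limit $Q\le P$ as $\bz\to\bt$. Fix $z\in\D$. By
\eqref{c2} and \eqref{shift}, the row of Taylor coefficients of
$K_w(z,\cdot)$ at $\bz$ tends to $(E-w(z)M)(I-zT)^{-1}=F_w(z)$. Apply (A) to
the points $z_1,\dots,z_k$ together with the simple point $z$, and pass to the
limit:
\[
\begin{bmatrix}P&F_w(z)^*\\F_w(z)&K_w(z,z)\end{bmatrix}\ge
\begin{bmatrix}Q&F_w(z)^*\\F_w(z)&K_w(z,z)\end{bmatrix}\ge0.
\]
Thus $K_w(z,z)\ge F_w(z)P^{-1}F_w(z)^*$, and \eqref{uv} gives $|v|\le|u|$ in
$\D$. Hence $u$ has no zeros and $\cE=v/u$ belongs to $\cS$.

\smallskip
(b)$\Rightarrow$(c). Now $|v|\le|u|$, so $w\in\cS$ by \eqref{uv}. The function
$\varphi=s\cE$ maps $\D$ into $\D$, and near $t_i$ formula \eqref{lft} can be
written as
\[
\frac{c-w}{(z-t_i)^{2n_i+1}}=\frac{c-s_0}{(z-t_i)^{2n_i+1}}
+\frac{t_i\,s_1s_2}{s\,(z-t_i)^{2n_i+2}}\cdot
\frac{(1-z\bar t_i)\,\varphi}{1-\varphi}.
\]
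By \eqref{orders} and \eqref{mass}, the right side tends to
$t_ia_i^2\,\overline{s(t_i)}\,\nu_\varphi(\{t_i\})$. By (B), conditions
\eqref{c2} hold, $w_{2n_i+1}(t_i)$ exists, and the limit just found equals
$c_{i,2n_i+1}-w_{2n_i+1}(t_i)$. Now \eqref{phase} gives
$\delta_{w,i}=|a_i|^2\nu_\varphi(\{t_i\})\ge0$.

\smallskip
(c)$\Rightarrow$(a) and the first equality in \eqref{gap} follow from
Lemma~\ref{L:lim}(2).
\end{proof}

\section{The case of equality}

\begin{proof}[Proof of statement (2) of Theorem~\ref{T:main}]
Let $w$ be given by \eqref{lft}. By Theorem~\ref{T:par} it satisfies
\eqref{c1} and \eqref{c2}, so it solves Problem~\ref{P:eq} exactly when all
$\delta_{w,i}$ vanish. By \eqref{gap} and \eqref{mass}, $\delta_{w,i}\neq0$ if
and only if $1-s(z)\cE(z)=O(|z-t_i|)$. Since $s$ is analytic at $t_i$ and
$|s(t_i)|=1$, this is equivalent to
\begin{equation}\label{exc}
\cE(z)-\overline{s(t_i)}=O(|z-t_i|).
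\end{equation}
By (D), condition \eqref{exc} fails exactly when one of the two alternatives
in statement (2) holds.
\end{proof}

\begin{rem}
The matrix \eqref{S} is normalized differently from the one in \cite{BK}. This
does not matter, because statement (2) holds for every rational inner $\bS'$
for which statement (1) holds.

To see this, fix $z\in\D$ and let $\Lambda_z$ and $\Lambda'_z$ be the linear
fractional maps $\cE(z)\mapsto w(z)$ defined by $\bS$ and $\bS'$. Both take
$\overline\D$ onto the set of values at $z$ of the solutions of
Problem~\ref{P:rel}. This set is a nondegenerate disk, since
$s_1(z)s_2(z)\ne0$. So $\chi_z=\Lambda_z^{-1}\circ\Lambda'_z$ is an
automorphism of $\D$. For $\xi\in\T$ the function $z\mapsto\chi_z(\xi)$ is
analytic and unimodular, hence constant. Thus $\chi_z=\chi$ does not depend on
$z$, and the two parameters of a solution are related by
$\cE=\chi\circ\cE'$. Comparing the poles of $\Lambda_z\circ\chi=\Lambda_z'$
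gives $\chi(1/s'(z))=1/s(z)$, where $s'$ is the $(2,2)$ entry of $\bS'$.
Letting $z\to t_i$, we get $|s'(t_i)|=1$ and
$\chi(\overline{s'(t_i)})=\overline{s(t_i)}$. As $\chi$ is bi-Lipschitz on
$\overline\D$, condition \eqref{exc} holds for $(\cE,s)$ if and only if it
holds for $(\cE',s')$.
\end{rem}

\bigskip
\noindent MSC: 30E05, 47A57

\end{document}
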